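\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\vd}{\vec d}
\newcommand{\la}{\langle}
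\newcommand{\ra}{\rangle}

\begin{document}
\title{Exact Pole Order and Genus Range of Topological String Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konishi showed that, once multiple covers are removed, each coefficient of the free energy of a cycle of rational curves is a polynomial in $t=(q^{1/2}-q^{-1/2})^2$ divided by $t$. We prove, for arbitrary self-intersection numbers, that this polynomial either vanishes or has nonzero coefficients of one sign from the constant term to the leading term. In particular the pole never cancels. We also decide when the polynomial vanishes and compute its degree, for a class of cycles that includes all those without $(-1)$-curves and all those with self-intersections at least $-2$.
\end{abstract}
\maketitle

\section{Introduction and Main Theorem}

The topological vertex \cite{AKMV} computes the Gromov--Witten invariants of the canonical bundle of a toric surface from the self-intersection numbers of its boundary curves. The formula makes sense for every cyclic sequence of integers, and Konishi \cite{Ko1} studied it in this generality.

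Fix $r\ge2$ and $\gamma\in\Z^r$, with indices read modulo $r$. Put $[k]=q^{k/2}-q^{-k/2}$, $t=[1]^2$ and $q^{-\rho}=(q^{i-1/2})_{i\ge1}$. The content of the box $(i,j)$ of a partition is $c=j-i$, and $\kappa(\lambda)$ is twice the sum of the contents of $\lambda$. Let $\psi_k$ raise $q^{1/2}$ and all variables $Q_i$ to the $k$-th power. Put $\Exp=\exp\sum_k\psi_k/k$. Its inverse is $\Log=\sum_k\frac{\mu(k)}k\psi_k\log$.

\begin{definition}[\cite{Ko1}]
The partition function is
\begin{equation}\label{Z}
\cZ^\gamma=\sum_{\lambda^1,\dots,\lambda^r}\prod_{i=1}^r
\big((-1)^{\gamma_i}Q_i\big)^{|\lambda^i|}q^{\frac{(\gamma_i+2)\kappa(\lambda^i)}2}
\sum_\eta s_{\lambda^i/\eta}(q^{-\rho})s_{\lambda^{i+1}/\eta}(q^{-\rho}).
\end{equation}
The functions $G^\gamma_{\vd}(q)$ are defined by $\Log\cZ^\gamma=\sum_{\vd\ne0}G^\gamma_{\vd}\,Q^{\vd}$.
\end{definition}

We write
\[
P_{\vd}=(-1)^{\gamma\cdot\vd}\;t\,G^\gamma_{\vd}(q).
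\]
The main theorem of \cite{Ko1} is $P_{\vd}\in\Q[t]$, which together with Peng's work \cite{Pe} gives $P_{\vd}\in\Z[t]$. When $\gamma$ comes from a toric surface $S$, this is the integrality and finiteness of the Gopakumar--Vafa invariants of $K_S$. These are defined by $\sum_gn^g_\beta(-t)^{g-1}=\sum G^\gamma_{\vd}$, summed over the $\vd$ of class $\beta$.

Integrality and finiteness have since been proved for all toric Calabi--Yau threefolds \cite{Ko2} and for closed symplectic six-manifolds \cite{IP,DIW}. Mellit \cite{Me} proved a two-parameter integrality theorem for sums of Macdonald polynomials. These results do not say which invariants are nonzero, or what their signs are. For del Pezzo surfaces the top genus goes back to \cite{KKV}. For $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$, the signs can be read from Zhao's recent identification of $n^g_\beta$ with perverse cohomology of moduli of sheaves \cite{Zh}. Those methods use the surface, and most $\gamma$ do not come from a toric surface.

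Our main result holds in the full generality of \cite{Ko1}.

\begin{theorem}\label{main}
For every $r\ge2$, $\gamma\in\Z^r$ and $\vd\neq0$, either $P_{\vd}=0$ or
\[
P_{\vd}=N_0+N_1t+\dots+N_ht^h
\]
where $h\geq0$ and all of $N_0,\dots,N_h$ are positive integers. In particular, $G^\gamma_{\vd}$ has a pole at $t=0$ unless it vanishes identically.
\end{theorem}

It remains to decide when $P_{\vd}\ne0$, and to find $h$. Let $e_i$ be the standard basis of $\Z^r$, and put
\[
(e_i,\vd)=d_{i-1}+\gamma_id_i+d_{i+1},\qquad a_i=\gamma_i+2,\qquad a(\vd)=\sum_ia_id_i .
\]
With $\la\lambda,\mu\ra=\sum_k\lambda_k\mu_k$ and $\|\lambda\|^2=\la\lambda,\lambda\ra$, define
\[
\phi(\vec\lambda)=\sum_i\Big(\frac{\gamma_i}2\|\lambda^i\|^2-\frac{a_i}2\|(\lambda^i)^t\|^2+\la\lambda^i,\lambda^{i+1}\ra\Big),
\qquad
\phi(\vd)=\max_{|\lambda^i|=d_i}\phi(\vec\lambda).
\]
We call $\vd$ \emph{reduced} if its support is connected in the cycle and $(e_i,\vd)\ge0$ whenever $\gamma_i\in\{-1,-2\}$. We call $\vd$ a \emph{multiple fibre} if $\gcd(\vd)>1$, $a(\vd)>0$, and every $i$ in its support has $\gamma_i\ge-2$ and $(e_i,\vd)=0$.

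\begin{theorem}\label{degree}
\textup{(1)} For any $\gamma$, the following rules reduce the computation of $P_{\vd}$ to reduced $\vd$. We have $P_{e_i}=1$, and $P_{\vd}=0$ if the support of $\vd$ is disconnected. Suppose $\vd\ne e_i$ and $(e_i,\vd)<0$. If $\gamma_i=-1$, then $P_{\vd}=0$. If $\gamma_i=-2$, then $P_{\vd}=P_{\vd+(e_i,\vd)e_i}$, read as zero if an entry is negative.

\textup{(2)} Assume the following condition.
\begin{quote}
\textup{(H)} In neither direction does $\gamma$ contain consecutive entries $-1,-2,\dots,-2,m$ with $m\le-3$, where the number of entries $-2$ may be zero.
\end{quote}
Let $\vd$ be reduced. Then $P_{\vd}=0$ if and only if $\vd$ is a multiple fibre. Otherwise $h=1+\phi(\vd)$. If $\gamma_i\ge-2$ on the support of $\vd$, this is the arithmetic genus $1+\frac12\big((\vd,\vd)-a(\vd)\big)$.
\end{theorem}

Part (1) collects the familiar flop and reflection rules. Condition (H) holds if no $\gamma_i$ equals $-1$, and also if all $\gamma_i\geq-2$. Under (H), the two theorems determine exactly which coefficients of the $P_{\vd}$ are nonzero. When (H) fails, Theorem \ref{main} still applies, but we do not determine $h$ or the set of $\vd$ with $P_{\vd}\neq0$.

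\begin{cor}
Let $S$ be a smooth complete toric surface and $\beta\neq0$. Then $(-1)^{g-1+K_S\cdot\beta}n^g_\beta\ge0$, and $n^g_\beta\ne0$ implies $n^{g'}_\beta\ne0$ for all $0\le g'\le g$. If $-K_S$ is nef or $S$ is a Hirzebruch surface, the largest such $g$ is the maximum of the numbers $h$ given by Theorem \ref{degree} over the $\vd$ of class $\beta$.
\end{cor}

The proof compares the cycle with its universal cover, an infinite chain. In section \ref{op} we factor $\cZ^\gamma$ into a contribution of the chain and a sum over a single partition. This is a combinatorial counterpart, for every $\gamma$, of the higher genus local-relative correspondence of Bousseau, Fan, Guo and Wu \cite{BFGW}; see also \cite{FGZ}. Section \ref{part} proves positivity in $t$ for the sum over partitions. Section \ref{chain} shows that the polynomials of a chain are characters of $SL_2$. That property can fail for a cycle (Example \ref{ex}), so the two factors need different arguments. Theorems \ref{main} and \ref{degree} are proved in sections \ref{pf} and \ref{deg}. Appendix \ref{app} proves a proposition used in section \ref{chain}.

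\section{Partition Function in Operator Formalism}\label{op}

\subsection{Cycles and Chains}
We use the infinite wedge space \cite[Appendix A]{Ok1}. Its charge zero part has a basis $|\lambda\ra$ indexed by partitions, with vacuum $|0\ra=|\emptyset\ra$ and energy $H|\lambda\ra=|\lambda|\,|\lambda\ra$. For a set of variables $X$, the vertex operators satisfy
\begin{equation}\label{comm}
\begin{gathered}
\la\lambda|\Gamma_-(X)|\eta\ra=\la\eta|\Gamma_+(X)|\lambda\ra=s_{\lambda/\eta}(X),\\
Q^H\Gamma_\pm(X)Q^{-H}=\Gamma_\pm(Q^{\mp1}X),\\
\Gamma_+(X)\Gamma_-(X')=\Exp\big(p_1(X)p_1(X')\big)\,\Gamma_-(X')\Gamma_+(X).
\end{gathered}
\end{equation}
Put $\Gamma_\pm=\Gamma_\pm(q^{-\rho})$, $\Gamma=\Gamma_-\Gamma_+$, $x_i=(-1)^{a_i}Q_i$, and
$D_i|\lambda\ra=x_i^{|\lambda|}q^{a_i\kappa(\lambda)/2}|\lambda\ra$. Then
\[
\cZ^\gamma=\tr T,\qquad T=\Gamma D_1\Gamma D_2\cdots\Gamma D_r .
\]

Extend $\gamma$ periodically to $\Z$. For an interval $I=[i,j]$, with independent variables $Q_s$ $(s\in I)$, define
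\[
\cZ_I=\la0|\Gamma D_i\Gamma\cdots D_j\Gamma|0\ra,\qquad
\Log\cZ_I=\sum_\beta\widetilde G_\beta Q^\beta,\qquad
\widetilde P_\beta=(-1)^{a(\beta)}t\,\widetilde G_\beta .
\]
From now on $\beta=(\beta_s)_{s\in\Z}$ denotes a nonzero degree on the chain, and $a(\beta)=\sum a_s\beta_s$. Setting $Q_s=0$ turns $D_s$ into the projection onto the vacuum. Hence $\widetilde G_\beta$ does not depend on the interval containing its support, and it vanishes unless that support is an interval. It is invariant under translation by $r$.

Let $\mathcal N$ be the set of Laurent polynomials in $q$ that have nonnegative integer coefficients and are invariant under $q\mapsto q^{-1}$. The following is proved in section \ref{chain}.

\begin{prop}\label{chainpos}
$\widetilde P_\beta\in\mathcal N$ for all $\beta$.
\end{prop}

\subsection{Unrolling the Cycle}
Identify $Q_{s+r}$ with $Q_s$, so that $Q^\beta$ becomes $Q^{\bar\beta}$ with $\bar\beta\in\Z^r$. Let $\delta=(1,\dots,1)$, and let $\sum'$ denote a sum over $\beta$ modulo translation by $r$. Put
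\[
\widetilde\cZ=\Exp\Big({\sum}'\widetilde G_\beta Q^{\bar\beta}\Big),\qquad
\zeta=x^\delta\Exp\Big({\sum}'[a(\beta)]^2\,\widetilde G_\beta Q^{\bar\beta}\Big).
\]
For a series $\xi$ and $c\in\Z$, let $\xi_c$ be the result of the substitution $Q_i\mapsto q^{ca_i}Q_i$. If $\xi$ has no constant term, put
\[
Y[\xi]=\sum_\lambda\prod_{\square\in\lambda}\xi_{c(\square)} .
\]

\begin{prop}\label{unroll}
$\cZ^\gamma=\widetilde\cZ\cdot Y[\zeta]$.
\end{prop}

\begin{proof}
Let $\mathfrak m=(x_1,\dots,x_r)\subset\Q(q^{1/2})[[x]]$. Fix a large $N$ and consider the matrices, with indices in $[-N,N-1]$,
\[
L=\big(h_{j-k}(q^{-\rho})\big)_{j,k},\quad
\Delta_i=\mathrm{diag}\big(x_i^jq^{a_ij(j+1)/2}\big)_j,\quad
M=LL^\top\Delta_1\cdots LL^\top\Delta_r .
\]
Put $m_j=x^{j\delta}q^{a(\delta)j(j+1)/2}$. Index the basis of the $(N+p)$-th exterior power by the subsets $\{\lambda_k-k+p\}$, where $\lambda$ lies in an $(N+p)\times(N-p)$ rectangle. By the Jacobi--Trudi formula,
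\[
\textstyle\bigwedge^{N+p}M=\big(\prod_{j<p}m_j\big)\,T_p .
\]
Here $T_p$ is obtained from $T$ by substituting $x_i\mapsto q^{pa_i}x_i$ and restricting all partitions to the rectangle. The restriction does not affect traces or vacuum expectation values modulo $\mathfrak m^{N-|p|}$.

We have $\tr T_p\equiv1\bmod\mathfrak m$. Substitute $\theta=m_ju$ in $\det(\theta-M)$ and divide by the lowest power of $x^\delta$. Modulo $\mathfrak m$ only the terms $p=j,j+1$ survive, and $u=1$ is a simple root. By Hensel's lemma, the eigenvalues of $M$ are $\theta_j=m_ju_j$ with $u_j\equiv1$. So the eigenvalues of $T_p$ are
\begin{equation}\label{eig}
\Lambda_p\prod_{\square\in\lambda}\frac{\theta_{p+c(\square)}}{\theta_{p+c(\square)-1}},
\qquad\text{where }\Lambda_p=\prod_{j<p}u_j .
\end{equation}
All of them except $\Lambda_p$ lie in $\mathfrak m$.

Put $v_k=\la0|T_p^k|0\ra\equiv1$. By the Cayley--Hamilton theorem, $v_{k+1}-\Lambda_pv_k$ satisfies a linear recurrence whose characteristic roots lie in $\mathfrak m$. Thus $v_{k+1}/v_k\to\Lambda_p$. On the other hand, $\la0|T^k|0\ra=\cZ_{[1,kr-1]}$. For large $k$, passing from $k$ to $k+1$ adds exactly one translate of each $\beta$. Therefore $\Lambda_p\equiv\widetilde\cZ_p\bmod\mathfrak m^{N-|p|}$. As $N\to\infty$,
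\[
\frac{\theta_c}{\theta_{c-1}}=x^\delta q^{ca(\delta)}\frac{\Lambda_{c+1}\Lambda_{c-1}}{\Lambda_c^2}\longrightarrow\zeta_c .
\]
Now sum \eqref{eig} for $p=0$.
\end{proof}

\begin{lemma}\label{zeta}
As a series in $x$, $\zeta$ has coefficients in $\mathcal N$.
\end{lemma}

\begin{proof}
By Proposition \ref{chainpos}, $\widetilde P_\beta[a(\beta)]^2/t=\sum_jc_jq^j$ lies in $\mathcal N$. The factor of $\zeta$ belonging to $\beta$ is $\prod_j(1-q^jx^{\bar\beta})^{-c_j}$ if $a(\beta)$ is even, and $\prod_j(1+q^jx^{\bar\beta})^{c_j}$ if $a(\beta)$ is odd.
\end{proof}

\subsection{A Bilinear Identity}
The next proposition will show that the pole cannot disappear.

\begin{prop}\label{support}
If $x^{\vd}$ occurs in $\zeta^k$ for some $k\ge1$, then $\widetilde P_\beta\ne0$ for some $\beta$ with $\bar\beta=\vd$.
\end{prop}

\begin{proof}
Identify the space of charge $p$ with that of charge zero through the sets $\{\lambda_j-j+p\}$, and write $|p\ra$ for its vacuum. The fermionic fields from charge $p$ to charge $p+1$ and back are
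\[
\Psi(y)=y^p\,\Gamma_-(y)\Gamma_+(y^{-1})^{-1},\qquad
\Psi^*(y)=y^{-p}\,\Gamma_-(y)^{-1}\Gamma_+(y^{-1}).
\]
Consequently
\begin{equation}\label{ins}
\Gamma_-\Psi^*(q^{1/2})\Gamma_+=q^{-p/2}q^H\Gamma q^{-H},\qquad
\Gamma_-\Psi(q^{-1/2})\Gamma_+=q^{-p/2}q^{-H}\Gamma q^H .
\end{equation}
Extend $D_i$ to all charges by means of $\Delta_i$. In charge $p=0,1,2$ it acts as $q^{pa_iH}D_i$ times $1,\,1,\,x_iq^{a_i}$ respectively.

Take $I\supset[0,kr+1]$ and let $g$ be the operator product defining $\cZ_I$. Form $g_1$ by inserting $\Psi^*(q^{1/2})$ into the factor $\Gamma$ preceding $D_1$, as in \eqref{ins}. Form $g_2$ by inserting $\Psi(q^{-1/2})$ into the factor following $D_{kr}$. Form $g_{12}$ by making both insertions. Wick's theorem gives
\[
\la1|g_{12}|1\ra\la0|g|0\ra=\la0|g_{12}|0\ra\la1|g|1\ra-\la0|g_1|1\ra\la1|g_2|0\ra .
\]
(After the truncation used in the previous proof, this is the Desnanot--Jacobi identity for a bordered matrix.)

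For a linear function $\ell$ of $\beta$, let $\cZ(\ell)$ be $\cZ_I$ with $Q^\beta$ replaced by $q^{\ell(\beta)}Q^\beta$. Put
\[
\ell_1=\sum_{s\ge1}a_s\beta_s+\beta_0-\beta_1,\qquad
\ell_2=\sum_{s\le kr}a_s\beta_s-\beta_{kr}+\beta_{kr+1},\qquad
\ell=\ell_1+\ell_2-a .
\]
By \eqref{ins}, the identity reads
\[
1-x^{k\delta}q^{ka(\delta)-1}\frac{\cZ(\ell+a)\cZ(0)}{\cZ(\ell)\cZ(a)}
=\frac{\cZ(\ell_1)\cZ(\ell_2)}{\cZ(\ell)\cZ(a)} .
\]
In the $\Log$ of these two quotients, $\widetilde G_\beta Q^{\beta}$ is multiplied by $(q^a-1)(q^\ell-1)$ and by $-q^a(q^{\ell_1-a}-1)(q^{\ell_2-a}-1)$ respectively. Both factors vanish on all but finitely many translates of $\beta$, and both are divisible by $t$. So we may let $I$ grow to $\Z$ and then set $q=1$. The sum of $\ell$ over the translates of $\beta$ is $ka(\beta)$. We obtain, at $q=1$,
\begin{equation}\label{lie}
\Log\frac1{1-\zeta^k}=\sum_\beta(\ell_1-a)(\ell_2-a)\,\widetilde P_\beta\,x^{\bar\beta}.
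\end{equation}

Consider the free Lie superalgebra whose generators are counted by $\zeta^k|_{q=1}$, where degree $\vd$ has parity $a(\vd)$. By the Poincar\'e--Birkhoff--Witt theorem, the coefficient of $x^{\vd}$ on the left of \eqref{lie} is its dimension in degree $\vd$. By hypothesis and Lemma \ref{zeta}, there is a generator in that degree. So some term on the right is nonzero.
\end{proof}

\section{Free Energy of a Sum over Partitions}\label{part}

Call a polynomial in $\Q[t]$ \emph{full} if it is zero, or if its coefficients are positive in all degrees from $0$ to its degree. Fullness is preserved by sums, products and the substitution $q\mapsto q^2$, which sends $t$ to $t(t+4)$. Every element of $\mathcal N$ is full, because
\[
q^k+q^{-k}=2+\sum_{j=1}^k\frac kj\binom{j+k-1}{2j-1}t^j .
\]
Let $\psi^+_k$ and $\Log^+$ be defined like $\psi_k$ and $\Log$, but with the variables $x_i$ in place of $Q_i$.

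\begin{prop}\label{ell}
Let $\xi$ be a series in $x$ with coefficients in $\mathcal N$ and no constant term. Then every coefficient of $\Log^+Y[\xi]$ is full.
\end{prop}

We derive a linear equation for $\log Y$, solve it by iteration, and then remove the multiple covers.

\subsection{A Linear Equation}
Give $\lambda$ the weight $\prod_{\square}z_{c(\square)}$ in independent variables $z_c$. Let $Y(z)$ be the total weight, and let $\la\,\cdot\,\ra$ denote the weighted average. Let $m_c$ be the number of boxes of content $c$, and put $w_{h,c}=z_cz_{c+1}\cdots z_{c+h-1}$.

\begin{lemma}\label{ward}
\[
\sum_c\la m_c\ra=\sum_{h,j\ge1}\Big(\sum_{c=1-h}^0w_{h,c}^j
+\sum_c\la m_c\ra\big(w^j_{h,c+1}-w^j_{h,c}-w^j_{h,c-h+1}+w^j_{h,c-h}\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $n_c$ be the indicator of $c\in\{\lambda_i-i\}$, so that $n_c=\mathbf 1_{c<0}+m_c-m_{c+1}$. Moving an element of this set from $c-1$ to a vacant place $c+h-1$ multiplies the weight by $w_{h,c}$. Therefore
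\[
\la n_{c+h-1}(1-n_{c-1})\ra=w_{h,c}\la n_{c-1}(1-n_{c+h-1})\ra .
\]
It follows that the left side equals $\frac{w_{h,c}}{1-w_{h,c}}\la n_{c-1}-n_{c+h-1}\ra$. Its sum over $c$ and $h\ge1$ counts the hooks of $\lambda$, so that sum is $\sum_c\la m_c\ra$. Now substitute the formula for $n_c$.
\end{proof}

\subsection{Solution}
Specialize $z_c=\sum_{n\in\Z}u_nq^{nc}$, where $u_n$ is a variable of degree one and weight $n$. Put
\[
F^{(k)}=\frac1k\log Y\big((z_c^k)_c\big),\qquad\Phi=\sum_{k\ge1}\mu(k)F^{(k)} .
\]

\begin{lemma}\label{Phi}
The coefficient of every monomial in $u$ in $\Phi$ is full.
\end{lemma}

\begin{proof}
Let $W_{h,j,m}$ be the part of weight $m$ of $\prod_{i=1}^h\big(\sum_nu_nq^{n(i-(h+1)/2)}\big)^j$. Then
\[
w_{h,c}^j=\sum_mW_{h,j,m}\,q^{m(c+(h-1)/2)} .
\]
The coefficients of $W_{h,j,m}$ are nonnegative. Reversing the order of the factors shows that they are invariant under $q\mapsto q^{-1}$. Their exponents, like those of $[hm]/[m]$, lie in $m(h-1)/2+\Z$. We read $[hm]/[m]$ as $h$ when $m=0$.

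Put $\partial_m=\sum_nu_n\,\partial/\partial u_{n+m}$. By the chain rule, $\partial_m$ acts on functions of $z$ as $\sum_cq^{mc}z_c\,\partial/\partial z_c$. In particular $\partial_0$ is the degree operator. Define
\[
\mathsf A_j=\sum_{h,m}\frac{[hm]}{[m]}W_{h,j,m},\qquad
\mathsf B_j=\sum_{h,m}[m][hm]\,W_{h,j,m}\,\partial_m .
\]
The coefficients of $\mathsf A_j$ lie in $\mathcal N$. Those of $\mathsf B_j$ lie in $t\mathcal N$, whatever the sign of $m$. Lemma \ref{ward}, applied to the variables $z_c^k$, becomes
\[
\partial_0F^{(k)}=\sum_{j:\,k|j}\big(\mathsf A_j+\mathsf B_jF^{(k)}\big).
\]
Each $\mathsf B_j$ raises the degree, so this can be solved by iteration. M\"obius inversion then gives
\[
\Phi=\sum_{l\ge0}\ \sum_{\gcd(j_0,\dots,j_l)=1}
\partial_0^{-1}\mathsf B_{j_l}\cdots\partial_0^{-1}\mathsf B_{j_1}\partial_0^{-1}\mathsf A_{j_0}.
\]

Fix a monomial $u_{n_1}\cdots u_{n_d}$ with $n_1\le\dots\le n_d$ and weight $m$. Its coefficient is $\sum_{l=0}^{d-1}t^lf_l$, where each $f_l$ is a positive rational multiple of an element of $\mathcal N$. If $d=1$ or all $n_i$ vanish, only $f_0$ occurs. Otherwise $n_d-n_1+|m|\ge2$. The term $h=d$ of $\mathsf A_1$ then shows that
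\[
\deg f_0\ge\tfrac{d-1}2\,(n_d-n_1+|m|)\ge d-1 .
\]
Each $f_l$ is full, so the sum has no gaps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ell}]
Let $\Phi[\xi]$ be the value of $\Phi$ when $u_n$ is replaced by the part of $\xi$ on which $a(\vd)=n$. Then $\Phi[\xi]=\sum_k\frac{\mu(k)}k\log Y[\xi^k]$, so $\log Y[\xi]=\sum_k\frac1k\Phi[\xi^k]$. Since $\psi_k^+Y[\xi]=Y[\psi_k^+\xi]$, we get
\begin{equation}\label{neck}
\Log^+Y[\xi]=\sum_{N\ge1}\frac1N\sum_{k|N}\mu(k)\,\Phi\big[(\psi_k^+\xi)^{N/k}\big].
\end{equation}

Write $\xi$ as a sum of monomials $q^ix^{\vd}$, with repetitions, and regard these as letters. Let $\xi^{N,e}$ enumerate the words of length $N$ that are the $e$-th power of a primitive word. Then
\[
(\psi_k^+\xi)^{N/k}=\sum_{e:\,k|e|N}\xi^{N,e}.
\]
The series $\xi^{N,e}$ has nonnegative coefficients. Inverting the last formula shows that it is invariant under $q\mapsto q^{-1}$, so its coefficients lie in $\mathcal N$.

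Substitute into \eqref{neck} and expand each monomial of $\Phi$. A term formed from $\xi^{N,e_1},\dots,\xi^{N,e_d}$ is counted $\sum_{k|\gcd(e_1,\dots,e_d)}\mu(k)$ times, and this number is $0$ or $1$. Every such term has full coefficients by Lemma \ref{Phi}.
\end{proof}

\section{Free Energy of Chains}\label{chain}

We prove Proposition \ref{chainpos} by flopping a chain into a union of strips.

\subsection{Webs}
A \emph{web} is a finite collection of lattice triangles of area $1/2$ in $\mathbb R^2$, some pairs of which are glued along a common side. Glued triangles must lie on opposite sides of that side, and each side is glued at most once. The triangles may overlap in the plane.

Orient the sides of every triangle counterclockwise. Label each side of each triangle by a partition, so that unglued sides carry $\emptyset$ and the two copies of a glued side $e$ carry $\lambda$ and $\lambda^t$. Let $v$ and $v'$ be the side vectors following $e$ in the triangles where it carries $\lambda$ and $\lambda^t$, and put $n_e=\det(v,v')$. Give $e$ the weight
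\[
\big((-1)^{n_e+1}Q_e\big)^{|\lambda|}q^{n_e\kappa(\lambda)/2}.
\]
Give a triangle with counterclockwise labels $\lambda,\mu,\nu$ the weight
\[
V_{\lambda\mu\nu}=q^{-\kappa(\lambda)/2}s_\nu(q^{-\rho})\sum_\eta s_{\lambda^t/\eta}(q^{-\nu-\rho})\,s_{\mu/\eta}(q^{-\nu^t-\rho}),
\]
where $q^{-\nu-\rho}=(q^{-\nu_i+i-1/2})_i$. This is the topological vertex of \cite{ORV,KM} at $q^{-1}$, and it is cyclically symmetric \cite{ORV}. The partition function $\cZ$ of the web is the sum over labellings of the product of all weights.

\begin{prop}\label{web}
For every web, the coefficient of $\prod_eQ_e^{d_e}$ in $t\Log\cZ$ is $\prod_e(-1)^{(n_e+1)d_e}$ times the character, at $\mathrm{diag}(q,q^{-1})$, of a finite-dimensional representation of $SL_2$.
\end{prop}

This implies Proposition \ref{chainpos}. Choose $v_s\in\Z^2$ with $\det(v_s,v_{s+1})=1$ and $v_{s-1}+v_{s+1}=-\gamma_sv_s$. Glue the triangles $(0,v_s,v_{s+1})$ successively along the sides $v_s$, $s\in I$. Then $n_s=\det(v_{s+1}-v_s,v_{s-1})=\gamma_s+1$, and the triangles contribute
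\[
V_{(\lambda^{s+1})^t\lambda^s\emptyset}=q^{\kappa(\lambda^{s+1})/2}\la\lambda^s|\Gamma|\lambda^{s+1}\ra .
\]
So this web has partition function $\cZ_I$.

\subsection{Flops}
Put
\[
U_{\lambda^1\lambda^2\lambda^3\lambda^4}(Q)=\Exp(Q/t)\sum_\mu(-Q)^{|\mu|}V_{\lambda^1\lambda^2\mu^t}V_{\lambda^3\lambda^4\mu}.
\]
Konishi and Minabe \cite[Corollary 2.4 and Theorem 2.7]{KM} proved that this is a polynomial in $Q$ of degree at most $\sum|\lambda^i|$, and that
\begin{equation}\label{flop}
U_{\lambda^1\lambda^2\lambda^3\lambda^4}(Q)=(-Q)^{\sum|\lambda^i|}\,
q^{\sum(-1)^{i-1}\kappa(\lambda^i)/2}\;U_{\lambda^4\lambda^1\lambda^2\lambda^3}(Q^{-1}).
\end{equation}

Suppose two triangles glued along $e$ form a parallelogram, so that $n_e=0$. Exchanging its diagonals changes the numbers $n_f$ of the four outer sides by $+1,-1,+1,-1$. By \eqref{flop}, the series $\Log\cZ+Q_e/t$ of the two webs agree under $Q_e^+=Q_e^{-1}$ and $Q_f^+=Q_fQ_e$. This substitution preserves the sign in Proposition \ref{web}. So the proposition is invariant under flops. It also passes from a web to any subweb, by setting variables to zero.

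The \emph{height} of a side is the absolute value of its second coordinate. Suppose the largest height is $h\ge2$, attained on $e$. If $e$ is unglued, glue on a triangle that completes a parallelogram. In a triangle containing $e$, the third vertex lies strictly between the levels of the endpoints of $e$. Indeed it cannot lie outside them, by maximality, and a horizontal side would make twice the area divisible by $h$. There is only one such triangle on each side of $e$, so the two triangles form a parallelogram. Its other diagonal has height less than $h$, and we flop.

After finitely many steps all heights are at most $1$. It suffices to treat this case.

\subsection{Strips}
The following computation is that of Iqbal and Kashani-Poor \cite{IK}. Each triangle $p$ now has a horizontal side $(\epsilon_p,0)$ with $\epsilon_p=\pm1$, a rising side and a falling side. Write the label of the rising side as $\lambda^t$ and that of the falling side as $\mu$. Write the horizontal label as $\nu=\nu_p$ if $\epsilon_p=1$, and as $\nu^t$ if $\epsilon_p=-1$. The weight of $p$ is
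\[
\la\lambda|\Gamma_-(q^{-\nu-\rho})^{\epsilon_p}\Gamma_+(q^{-\nu^t-\rho})^{\epsilon_p}|\mu\ra\times
\begin{cases}
q^{\kappa(\lambda)/2}s_\nu(q^{-\rho})&(\epsilon_p=1),\\
(-1)^{|\lambda|+|\mu|}q^{-\kappa(\mu)/2}s_{\nu^t}(q^{-\rho})&(\epsilon_p=-1).
\end{cases}
\]

Crossing falling sides arranges the triangles in strips. A strip moves leftwards in the plane, so it never closes up. If $p'$ follows $p$, the side between them has $n_e=-(\epsilon_p+\epsilon_{p'})/2$. Its sign and its power of $q$ therefore cancel those in the display, leaving $Q_e^H$.

Put $b_\nu(q)=\sum_{\square\in\nu}q^{c(\square)}$. Then $p_1(q^{-\nu^t-\rho})=-(1+tb_\nu)/[1]$. By \eqref{comm}, each pair $p<p'$ in a strip contributes
\[
\Exp\Big(\epsilon_p\epsilon_{p'}Q_{pp'}\big(t^{-1}+E_{\nu_p\nu_{p'}}\big)\Big),\qquad
E_{\nu\nu'}=b_\nu(q)+b_{\nu'}(q^{-1})+t\,b_\nu(q)b_{\nu'}(q^{-1}).
\]
Here $Q_{pp'}$ is the product of the $Q_e$ over the sides between $p$ and $p'$, and $\epsilon_p\epsilon_{p'}$ is the product of the signs $(-1)^{n_e+1}$ over the same sides. So the terms with $t^{-1}$ have the required form. Moreover $s_\nu(q^{-\rho})s_{\nu^t}(q^{-\rho})=\prod_\square[h(\square)]^{-2}$, where $h(\square)$ is the hook length. Proposition \ref{web} thus follows from the next statement, which is proved in appendix \ref{app}.

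\begin{prop}\label{hilb}
Let $I,J$ be finite sets and let $n_i\in\Z$ for $i\in I$. To each $j\in J$ attach a sign $\epsilon_j$ and two indices $j',j''\in I\sqcup\{*\}$. With $\nu_*=\emptyset$, put
\[
\cZ=\sum_{(\nu_i)}\prod_{i\in I}\frac{\big((-1)^{n_i+1}u_i\big)^{|\nu_i|}q^{n_i\kappa(\nu_i)/2}}{\prod_{\square\in\nu_i}[h(\square)]^2}
\prod_{j\in J}\Exp\big(\epsilon_jw_jE_{\nu_{j'}\nu_{j''}}\big),
\]
where $u_i,w_j$ play the role of the variables $Q$. Then the coefficient of $u^mw^e$ in $t\Log\cZ$ is $\prod_i(-1)^{(n_i+1)m_i}\prod_j\epsilon_j^{e_j}$ times the character of a finite-dimensional representation of $SL_2$.
\end{prop}

\section{Proof of Main Theorem}\label{pf}

Write $\Log^+Y[\zeta]=\sum R_{\vd}(q)\,x^{\vd}$. By Lemma \ref{zeta} and Proposition \ref{ell}, each $R_{\vd}$ is full. It has integer coefficients because $Y[\zeta]\in\Z[q^{\pm1}][[x]]$. When $a(\vd)$ is odd, we pass from $x$ to $Q$ by the identity $(1-y)^{-1}=(1+y)(1-y^2)^{-1}$, applied to $y=q^jx^{\vd}$. This gives $\Log Y[\zeta]=\sum R'_{\vd}\,x^{\vd}$, where
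\[
R'_{\vd}=\begin{cases}
R_{\vd}(q)+R_{\vd/2}(q^2)&\text{if $\vd/2$ is integral and $a(\vd/2)$ is odd},\\
R_{\vd}(q)&\text{otherwise}.
\end{cases}
\]
So $R'_{\vd}$ is also full and integral. By Proposition \ref{unroll},
\begin{equation}\label{sum}
P_{\vd}=\sideset{}{'}\sum_{\bar\beta=\vd}\widetilde P_\beta+t\,R'_{\vd}.
\end{equation}
The first term lies in $\mathcal N$ by Proposition \ref{chainpos}, so it is full and integral.

Suppose $R'_{\vd}\ne0$. Then $\vd$ is a sum of exponents occurring in $\zeta$. Since $\zeta$ has nonnegative coefficients, $x^{\vd}$ occurs in some $\zeta^k$. By Proposition \ref{support}, the first term of \eqref{sum} is nonzero, and hence has a positive constant term. Therefore $P_{\vd}$ is full in all cases. This proves Theorem \ref{main}.\qed

\begin{example}\label{ex}
Take $\gamma=(-1,m)$ and $\vd=(2,1)$. By the degree bound preceding \eqref{flop}, only the lift $(1,1,1)$ contributes to the first term of \eqref{sum}, and it contributes $1$. Also $R'_{\vd}=[a_1]^2/t=1$. Thus $P_{\vd}=1+t=q-1+q^{-1}$. So Theorem \ref{main} cannot be strengthened to positivity in $q$.
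\end{example}

\section{Nonvanishing and Degree}\label{deg}

\subsection{Proof of Theorem \ref{degree}(1)}
The first two rules follow directly from \eqref{Z}.

Let $\gamma_i=-1$. By the degree bound for $U$, the series $\Exp(Q_i/t)\cZ^\gamma$ contains only monomials with $d_i\le d_{i-1}+d_{i+1}$. The same is then true of its $\Log$.

Let $\gamma_i=-2$. By \eqref{comm}, $\Gamma Q^H\Gamma=\Exp(Q/t)\,O(Q)$, where
\[
O(Q)=\Gamma_-\,\Gamma_-(Qq^{-\rho})\,Q^H\,\Gamma_+(Qq^{-\rho})\,\Gamma_+=Q^HO(Q^{-1})Q^H .
\]
So $\Exp(-Q_i/t)\cZ^\gamma$ and its $\Log$ are invariant under $d_i\mapsto d_{i-1}+d_{i+1}-d_i$. Each use of this rule with $(e_i,\vd)<0$ lowers $\sum d_j$, so the reduction terminates.\qed

\subsection{Superadditivity}
We use an identity familiar from Kac's work on quivers \cite{Kac}. For $0\le D\le\vd$ and $\theta_i=D_i/d_i$,
\begin{equation}\label{kac}
(D,\vd-D)=\sum_i(e_i,\vd)\,d_i\theta_i(1-\theta_i)+\sum_id_id_{i+1}(\theta_i-\theta_{i+1})^2 .
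\end{equation}
Indices outside the support are omitted. The identity is checked by expanding, and it holds equally for chains.

\begin{lemma}\label{super}
Assume \textup{(H)} and let $\vd$ be reduced. If $\vd=\vd^{\,1}+\dots+\vd^{\,l}$ with $l\ge2$ nonzero summands in $\Z_{\geq0}^r$, then $\phi(\vd)\ge\sum_s\phi(\vd^{\,s})$. Equality implies that $\gcd(\vd)>1$, and that $\gamma_i\ge-2$ and $(e_i,\vd)=0$ on the support. If $\gamma_i\ge-2$ on the support, then $2\phi(\vd)=(\vd,\vd)-a(\vd)$.
\end{lemma}

\begin{proof}
We may set $\gamma_i=0$ outside the support. Let $B=\{i:\gamma_i\le-3\}$. A \emph{link} is a path along the cycle whose interior entries equal $-2$, whose two end entries differ from $-2$, and which has at least one end in $B$. If its ends coincide, we treat them as separate copies. Let $A$ be the set of indices that are neither in $B$ nor interior to a link.

Every edge of the cycle either lies in exactly one link or joins two elements of $A$. By (H), an end of a link that lies in $A$ has $\gamma_i\ge0$. So the restriction $\vd_A$ satisfies $(e_i,\vd_A)\ge0$ for $i\in A$.

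The \emph{layers} of $\vec\lambda$ are the vectors $D=(\lambda^i_k)_i$, for $k\ge1$. We have $\phi=\phi_A+\phi_B+\sum_L\phi_L$, summed over links $L$, where
\begin{gather*}
2\phi_A=\sum_D(D_A,D_A)-\sum_{i\in A}a_i\|(\lambda^i)^t\|^2,\qquad
2\phi_L=\sum_D(D,D)_L,\\
2\phi_B=\sum_{i\in B}\big(\gamma_i\|\lambda^i\|^2+|a_i|\,\|(\lambda^i)^t\|^2\big).
\end{gather*}
Here $(\ ,\ )_L$ is the form of the chain $L$ with its two end entries replaced by $0$.

Choose a maximizer for each $\vd^{\,s}$, and call these the pieces. Merge them by taking the one-row partition $(d_i)$ for $i\in A$, and the union of all parts for $i\notin A$. We compare each term of the merged tuple with its sum over the pieces.

On $A$ we have $a_i\ge0$ and $\|\lambda^t\|^2\ge|\lambda|$. Summing over the layers of all pieces, \eqref{kac} gives
\[
(\vd_A,\vd_A)-\sum_D(D_A,D_A)=\sum_D(D_A,\vd_A-D_A)\ge0 .
\]
So $\phi_A$ does not decrease. With a single piece and $B=\emptyset$, this also proves the last assertion.

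On $B$, $\|\lambda\|^2$ is additive under unions, and $\|\lambda^t\|^2$ is strictly superadditive for nonempty partitions. So $\phi_B$ does not decrease, and it increases if two pieces share an index of $B$.

On a link, $\phi_L$ does not decrease. Sorting the entries of any family of layers at each index does not decrease it, by the rearrangement inequality. Neither does replacing an end partition by a single row.

This proves the inequality. Now suppose equality holds, and put $\theta_i=d^1_i/d_i$. No two pieces share an index of $B$, so $\theta_i\in\{0,1\}$ on $B$.

Suppose $(\vd^{\,1},\vd-\vd^{\,1})_L>0$ for some link. Then a layer $D$ of the first piece and a layer $D'$ of another piece have $(D,D')_L>0$. Replace them on $L$ by $D+D'$ before sorting. The merged partitions on $A$ and $B$ are unchanged, and the resulting $\phi_L$ exceeds its sum over the pieces. This is a contradiction. By \eqref{kac}, $\theta$ therefore takes equal values at adjacent indices of the support in a link.

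The same holds in $A$, by \eqref{kac} applied to each layer. So $\theta$ is constant on the connected support, and $0<\theta<1$. This forces $B=\emptyset$ and $\gcd(\vd)>1$. Finally, every nonzero layer is a proper fraction of $\vd$, so \eqref{kac} gives $(e_i,\vd)=0$ on the support.
\end{proof}

\subsection{Proof of Theorem \ref{degree}(2)}
Expand in powers of $q$. The lowest term of $s_{\lambda/\eta}(q^{-\rho})$ is $q^{\|\lambda^t-\eta^t\|^2/2}$, obtained by filling each column with $1,2,\dots$. Hence $\la\lambda|\Gamma|\mu\ra$ has lowest term $q^{\|\lambda^t-\mu^t\|^2/2}$, coming from $\eta=\lambda\cap\mu$. So the summand $\vec\lambda$ of \eqref{Z} has order $-\phi(\vec\lambda^t)$. All summands of degree $\vd$ have the same sign, and therefore the coefficient $\cZ^\gamma_{\vd}$ has order exactly $-\phi(\vd)$.

The difference $G^\gamma_{\vd}-\cZ^\gamma_{\vd}$ is a linear combination of products $\prod_s\psi_k\cZ^\gamma_{\vd^{\,s}}$, where $\vd=k\sum_s\vd^{\,s}$ is a nontrivial decomposition. By Lemma \ref{super}, $G^\gamma_{\vd}$ has order at least $-\phi(\vd)$. The order is exactly $-\phi(\vd)$ if the inequality in the lemma is always strict. On the other hand, a nonzero $G^\gamma_{\vd}$ has order $1-h\le1$. This proves the theorem, except when $\vd=k\vec f$ with $k\ge2$, and $\gamma_i\ge-2$ and $(e_i,\vd)=0$ on the support.

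In that case $a(\vec f)\equiv(\vec f,\vec f)=0\bmod2$ and $\phi(\vd)=-ka(\vec f)/2$. If $a(\vec f)>0$, then $\vd$ is a multiple fibre. The order is at least $2$, so $G^\gamma_{\vd}=0$.

If $a(\vec f)=0$, then $\gamma_i=-2$ and $2d_i=d_{i-1}+d_{i+1}$ on the support. So the support is the whole cycle and $\vd$ is a multiple of $\delta$. Here $\phi(\vd)=0$, which gives $h\le1$. Also $\zeta=x^\delta$ and $Y[\zeta]=\prod_j(1-x^{j\delta})^{-1}$, so $R'_{\vd}=1$. By \eqref{sum}, $P_{\vd}\neq0$ and $h=1$.\qed

\appendix
\section{Proof of Proposition \ref{hilb}}\label{app}

The induction below follows Okounkov's factorization lemma \cite[\S5.3]{Ok2}; see also \cite{Re}. That lemma produces virtual representations. We obtain actual representations by working with the perverse coherent sheaves of Deligne and Arinkin--Bezrukavnikov \cite{AB}. Notation in this appendix is local to it.

\subsection{Vector Bundles}
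The group $\mathbf G=GL_2\ltimes\C^2$ acts on $\mathbb A^2=\mathrm{Spec}\,\C[x,y]$. Let $W$ be the span of $dx,dy$, with weights $q_1,q_2$. For $m\in\Z_{\ge0}^I$, consider the Hilbert--Chow morphism
\[
\pi:H_m=\prod_i\mathrm{Hilb}^{m_i}\mathbb A^2\longrightarrow S_m=\prod_i\Sym^{m_i}\mathbb A^2 .
\]
It is semismall, and $S_m$ is affine and Gorenstein. Let $B_i$ be the tautological bundles, and put $B_*=0$.

For $j\in J$ put $B=B_{j'}$, $B'=B_{j''}$ and $\cH=\Hom(B',B)$. Let $x,y$ act on $\cH$ through $B$, and $x',y'$ through $B'$. Put $X=x-x'$ and $Y=y-y'$. Consider the complex
\begin{gather*}
\cH\xrightarrow{\ \sigma\ }\cH^{\oplus2}\oplus B\oplus B'^*\xrightarrow{\ \tau\ }\cH,\\
\sigma(\varphi)=(X\varphi,Y\varphi,\varphi(1),0),\qquad
\tau(\varphi_1,\varphi_2,v,\ell)=X\varphi_2-Y\varphi_1+1\otimes\ell .
\end{gather*}
The fibres of $B$ and $B'$ are cyclic modules generated by $1$. So $\sigma$ and the transpose of $\tau$ are injective on fibres, and the middle cohomology $E_j$ is a vector bundle. It is the Ext bundle of \cite{CO}. It becomes $\mathbf G$-equivariant if we read $\cH^{\oplus2}$ as $W\otimes\cH$, and twist the first term and the summand $B$ by $\det W$. At a torus fixed point, with $q_1=q_2^{-1}=q$, its character is $E_{\nu_{j'}\nu_{j''}}$.

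Give $\det B_i$ the parity of $m_i$. Make $E_j$ even or odd according as $\epsilon_j=1$ or $-1$. Put
\[
\cV_m=\bigotimes_i(\det B_i)^{n_i}\otimes\Sym\Big(\bigoplus_jE_j\Big),\qquad \cK_m=R\pi_*\cV_m,
\]
where $\Sym$ is taken in the super sense. These objects are graded by $e\in\Z_{\geq0}^J$. All finiteness statements below refer to one degree $e$ at a time.

For $f\in\C[x,y]$, let $\mathsf a_{j,f}$ be multiplication by the section $(0,0,f,0)$ of $E_j$. Let $\mathsf b_{j,f}$ be the derivation induced by the functional $\ell(f)$ on $E_j$. All these operators supercommute, and the $\mathsf b$'s lower the degree. They lie in finite-dimensional $\mathbf G$-modules of operators.

\subsection{Factorization}
For $m=m^1+\dots+m^k$, let $S^\circ\subset\prod_sS_{m^s}$ be the open set where the $k$ supports are disjoint. The map $S^\circ\to S_m$ is \'etale. Over $S^\circ$, the spaces $H_m$ and $\prod_sH_{m^s}$ coincide, and $B=\bigoplus B^s$, $B'=\bigoplus B'^s$.

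Locally on $S^\circ$ choose, for each $s\ne s'$, polynomials $A,A'$ in $x,y,x',y'$, with coefficients in $\cO_{S^\circ}$, such that
\[
XA+YA'=1\quad\text{on }\Hom(B'^{s'},B^s).
\]
They exist by the Cayley--Hamilton theorem, applied to a linear function that separates the supports. Map the direct sum of the $k$ complexes into the complex for $m$ by the diagonal inclusion, adding in the middle term the off-diagonal blocks
\[
(\varphi_1,\varphi_2)_{ss'}=(A',-A)(1_s\otimes\ell_{s'}).
\]
This is a chain map. Its cokernel consists of the exact off-diagonal Koszul complexes. So it gives isomorphisms $\bigoplus_sE_j^s\cong E_j$, and hence
\[
\cK_{m^1}\boxtimes\dots\boxtimes\cK_{m^k}\cong\cK_m
\]
locally on $S^\circ$. We call these isomorphisms \emph{admissible}, and allow such choices on any smooth cover. They intertwine $\sum_s\mathsf a^s$ with $\mathsf a$, and $\sum_s\mathsf b^s$ with $\mathsf b$. Their class is preserved by permutation of the factors, by composition and by $\mathbf G$.

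For a second choice $\tilde A,\tilde A'$, put $C=\tilde AA'-A\tilde A'$. Then $(A'-\tilde A',\tilde A-A)=(XC,YC)$. Modulo the image of $\sigma$, the two maps therefore differ by the elements $(0,0,-\varphi(1),0)$ with $\varphi=C(1_s\otimes\ell_{s'})$. Hence two admissible isomorphisms differ by an automorphism of the form
\begin{equation}\label{twist}
\exp\Big(\sum g\,\mathsf a^s\mathsf b^{s'}\Big),
\end{equation}
where the coefficients $g$ are functions on the base.

\subsection{Perverse Coherent Sheaves}
Let $\mathbb D=R\cH om(-,\cO)$. Call a bounded complex $\cA$ with coherent cohomology \emph{perverse} if, for all $i$,
\[
\operatorname{codim}\operatorname{supp}H^i(\cA)\ge2i,\qquad
\operatorname{codim}\operatorname{supp}H^i(\mathbb D\cA)\ge2i-1 .
\]
These are the conditions for the monotone and comonotone perversity $\lfloor\operatorname{codim}/2\rfloor$. By \cite[\S3]{AB}, they define the heart of a $t$-structure, also on quotient stacks. They are local in the smooth topology, so perverse objects and their morphisms glue \cite[3.2.2, 3.2.4]{BBD}. On $S_m$ we work $\mathbf G$-equivariantly.

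By semismallness and Grothendieck duality, $\cK_m$ is perverse. A Cohen--Macaulay sheaf of codimension $2c$, placed in degree $c$, is perverse too. We call finite sums of such objects \emph{standard}. External products of standard objects are standard. So $\boxtimes$ is exact on iterated extensions of standard objects.

Let $\Delta\cong\mathbb A^2$ be the small diagonal of $S_m$. Its codimension is $2n$, where $n=|m|-1$. Put $U=S_m\setminus\Delta$. Since $\mathbf G$ is transitive on $\Delta$, the perverse objects supported on $\Delta$ are the equivariant sheaves placed in degree $n$. They have finite length. We call them \emph{small}.

Let $\cG$ be standard, with all summands of codimension less than $2n$. Then $\cG$ has no nonzero small subobject or quotient. Indeed, for a summand $M[-c]$ and a sheaf $T$ supported on $\Delta$, we have $\Ext^{c-n}(M,T)=0$. Also $\Ext^{n-c}(T,M)=0$, because $M$ has depth $2(n-c)$ along $\Delta$.

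\begin{lemma}\label{ext}
Let $\cA$ be perverse on $S_m$. Every subobject of $\cA|_U$ extends to a subobject of $\cA$. If $\cA|_U\cong\cG|_U$ with $\cG$ as above, there are $\cA_1\subset\cA_2\subset\cA$ such that $\cA_1$ and $\cA/\cA_2$ are small and the isomorphism extends to $\cA_2/\cA_1\cong\cG$.
\end{lemma}

\begin{proof}
The derived category of $U$ is a localization of that of $S_m$ \cite[\S2.2]{AB}. So a quotient map out of $\cA|_U$ extends to a map $\cA\to\cA'$. Applying perverse $H^0$, we may assume that $\cA'$ is perverse. The kernel is the required subobject.

Likewise, the given isomorphism is represented by maps $\cA\to\cA'\leftarrow\cG$ of perverse objects, with small kernels and cokernels. The second map is injective. Its image lies in that of $\cA$, since $\cG$ has no small quotient. Let $\cA_1$ be the kernel of the first map and $\cA_2$ the preimage of $\cG$.
\end{proof}

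\subsection{The Filtration}
Given graded representations $R_m$ of $GL_2$, put
\[
\mathcal R=\bigoplus_{m\neq0}\cO_{\Delta}\otimes R_m[1-|m|],\qquad
\bigoplus_m\mathcal S_m=\bigoplus_{k\geq0}\big(\mathrm{add}_*\mathcal R^{\boxtimes k}\big)^{\mathfrak S_k}.
\]
Here $\mathrm{add}$ is the finite map that adds cycles, and $R_m$ has the same parity as $\cV_m$ in each degree. Each $\mathcal S_m$ is standard and factorizes canonically over $S^\circ$.

\begin{lemma}\label{filt}
There are a totally ordered abelian group $\Lambda$, finite increasing $\Lambda$-filtrations $F$ on the $\cK_m$, and finite-dimensional $\Lambda$-graded representations $R_m$, such that:
\begin{enumerate}
\item[(a)] $\mathsf aF_c\subset F_c$ and $\mathsf bF_c\subset F_{<c}$;
\item[(b)] $\gr\cK_m\cong\mathcal S_m$;
\item[(c)] admissible isomorphisms identify $F$ with the tensor product filtration, and induce the canonical factorization of $\mathcal S_m$.
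\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|m|$, enlarging $\Lambda$ at each step.

\emph{Construction over $U$.} On a chart $S^\circ$ with $k\ge2$ nonzero parts, transport the tensor product filtration by an admissible isomorphism. By (a), the automorphisms \eqref{twist} preserve this filtration and act trivially on its associated graded object. So the filtration, and its identification with $\mathcal S_m$, do not depend on the choice. In particular they are $\mathbf G$-equivariant. By (c), they are compatible with refinement of the decomposition of $m$.

The charts cover $U$, and the fibre product of two charts is covered by common refinements. We therefore obtain a filtration on $\cK_m|_U$ satisfying (a) and (c). Its graded pieces are $\cG_c|_U$, where $\bigoplus_c\cG_c$ is the part of $\mathcal S_m$ with at least two factors. This part is already defined, and its summands have codimension less than $2n$.

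\emph{Extension across $\Delta$.} Extend $F_c|_U$ to a subobject $F_c$ by Lemma \ref{ext}. By the same lemma, $\cK_m/F_c$ is an iterated extension of small objects and objects $\cG_{c'}$. Its small subobjects thus have bounded length, so there is a largest one. Enlarge $F_c$ so that $\cK_m/F_c$ has no small subobject.

Now any map to $\cK_m$ that lands in $F_c$ over $U$ lands in $F_c$. So the $F_c$ are nested and satisfy (a), where $F_{<c}$ is extended in the same way. All of them contain the largest small subobject $T$ of $\cK_m$, which is preserved by $\mathsf a$ and $\mathsf b$.

By Lemma \ref{ext}, $F_c/F_{<c}$ contains $\cG_c$, with a small quotient $T_c$. The operators $\mathsf a$ preserve $\cG_c$, because it has no small quotient, even after tensoring with a finite-dimensional $\mathbf G$-module.

\emph{Refinement.} Replace $\Lambda$ by $\Z\times\Lambda\times\Z$ with the lexicographic order, and identify $c$ with $(0,c,0)$. Place $\cG_c$ at $(0,c,0)$. Let $\mathcal I$ be the ideal of $\Delta$. Filter $T_c$ by the subsheaves killed by $\mathcal I^p$, placed at $(0,c,p)$ for $p\ge1$. Filter $T$ by the subsheaves killed by all products of $p$ operators, each of which is a $\mathsf b$ or an element of $\mathcal I$. Place these at $(-1,0,p)$.

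The refined filtration is finite and equivariant, and it satisfies (a). The new graded pieces are shifts of equivariant sheaves on $\Delta=\mathbf G/GL_2$. Their sum therefore has the form $\cO_\Delta\otimes R_m[-n]$. This defines $R_m$ and proves (b). When $|m|=1$, the set $U$ is empty and only the step for $T$ is needed.
\end{proof}

\subsection{Conclusion}
Take $GL_2$-equivariant Euler characteristics in Lemma \ref{filt}(b). Write $\mathrm{sch}$ for the supercharacter, with the variables $w$ recording the degree $e$. We get
\[
\sum_mu^m\,\mathrm{sch}\,\chi(H_m,\cV_m)=\Exp\Big(\sum_{m\ne0}\frac{(-1)^{|m|-1}u^m\,\mathrm{sch}\,R_m}{(1-q_1)(1-q_2)}\Big).
\]
Compute the left side by torus localization, and then put $q_1=q_2^{-1}=q$. Each box contributes the denominator $(1-q^{h(\square)})(1-q^{-h(\square)})=-[h(\square)]^2$, and $\det B_i$ has weight $q^{\kappa(\nu_i)/2}$. So the left side becomes the series $\cZ$ of Proposition \ref{hilb}. On the right, $(1-q_1)(1-q_2)=-t$. Hence
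\[
t\Log\cZ=\sum_{m\neq0}(-1)^{|m|}u^m\,\mathrm{sch}\,R_m|_{SL_2}.
\]
In degree $e$, the parity sign of $R_m$ is $\prod_i(-1)^{n_im_i}\prod_j\epsilon_j^{e_j}$. This proves Proposition \ref{hilb}.\qed

\end{document}
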